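\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\hg}{\widehat{\mathsf{g}}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfPi}{\mathsf{\Pi}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\uX}{\underline{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rap}{\mathrm{rap}}
\newcommand{\slow}{\mathrm{slow}}
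\newcommand{\Orap}{O_{\mathrm{rap}}}
\newcommand{\Oslow}{O_{\mathrm{slow}}}
\newcommand{\Brac}[1]{[\![#1]\!]}

\title[Paracontrolled calculus and regularity structures: a short proof]
{Paracontrolled calculus and regularity structures:\\
a short proof of the parametrisation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bailleul and Hoshino proved that the models over a concrete regularity
structure are parametrised by a product of H\"older spaces, through their
paracontrolled representation. We give a short and self-contained proof.
Both directions follow from one identity, obtained by recentring the
paracontrolled representation at a point. No commutator estimate, modified
paraproduct or auxiliary structure of negative homogeneity is needed. The
same argument gives their parametrisation of modelled distributions, with
two of its four assumptions removed.
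\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

A singular stochastic partial differential equation contains a product that
its solution is too rough to define. Two theories overcome this obstacle by
seeking the solution among the distributions that resemble some reference
objects. In Hairer's regularity structures \cite{Hai}, resemblance is a local
expansion
\[
f\simeq\sum_\tau f_\tau(x)\,\sfPi_x\tau\qquad\text{near each point }x,
\]
and the reference objects form a \emph{model} $(\sfg,\sfPi)$, which is subject
to nonlinear constraints. In the paracontrolled calculus of Gubinelli,
Imkeller and Perkowski \cite{GIP}, it is a decomposition into paraproducts
\[
f\simeq\sum_\tau\sfP_{f_\tau}\Brac{\tau},
\]
and the reference objects $\Brac{\tau}$ are elements of H\"older spaces.

After the first comparisons made in \cite{GIP} and by Martin and Perkowski
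\cite{MP}, Bailleul and Hoshino \cite{BH1,BH2} showed that the two kinds of
reference objects carry the same information. Let $(\sfg,\sfPi)$ be a model on
a concrete regularity structure $\scrT=(T^+,T)$, with bases $\mcB^+,\mcB$
whose polynomial parts are $\mcB_X^+,\mcB_{\uX}$. Its \emph{brackets} are
defined recursively by
\begin{equation}\label{EqBrackets}
\sfg(\tau)=\sum_{\mu}\sfP_{\sfg(\tau/\mu)}\Brac{\mu}+\Brac{\tau},
\qquad
\sfPi\sigma=\sum_{\nu}\sfP_{\sfg(\sigma/\nu)}\Brac{\nu}+\Brac{\sigma}.
\end{equation}
Here $\tau,\mu\in\mcB^+\setminus\mcB^+_X$ with $|\mu|<|\tau|$, and
$\sigma,\nu\in\mcB\setminus\mcB_{\uX}$ with $|\nu|<|\sigma|$. The following
statement is Theorem 1 of \cite{BH2}. Its terms and assumptions are all
recalled below.

\begin{thm}\label{ThmModels}
Let $\scrT$ satisfy assumptions \textbf{(A--C)}. The brackets define a locally
Lipschitz map
\[
\scrM_\rap(\scrT,\bbR^d)\longrightarrow
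\prod_{\tau\in\mcB^+\setminus\mcB_X^+}\mcC_\rap^{|\tau|}\times
\prod_{\sigma\in\mcB\setminus\mcB_{\uX}}\mcC_\rap^{|\sigma|}.
\]
Its composition with the projection on
\[
\prod_{\tau\in\mcG_\circ^+}\mcC_\rap^{|\tau|}\times
\prod_{\sigma\in\mcB_\bullet,\,|\sigma|<0}\mcC_\rap^{|\sigma|}
\]
is a locally bi-Lipschitz homeomorphism onto that space.
\end{thm}

Our purpose is to give a simpler proof. In \cite{BH1,BH2}, the regularity of
the brackets comes from an expansion over chains
$\sigma_n<\dots<\sigma_1<\tau$ and an estimate on sums of commutators
$\sfP_f\sfP_gh-\sfP_{fg}h$, based on a two-parameter paraproduct. For the
converse, these results are extended to the modified paraproducts
$|\nabla|^m\sfP_f|\nabla|^{-m}$. The reconstruction theorem then provides a
model on an auxiliary structure with negative homogeneities. The map $\sfg$ is
recovered from it by a Schauder-type estimate and explicit formulas for each
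of the functions $\sfg_x(D^k\tau)$ and $\sfg_{yx}(D^k\tau)$.

We start instead from the following remark. The distribution $\sfPi_x\sigma$
is a linear combination of the $\sfPi\nu$, and for fixed $x$ its coefficients
are \emph{constants}. They can therefore be moved inside the paraproducts of
\eqref{EqBrackets}, where they turn $\sfg_y$ into $\sfg_{yx}$. This gives
\begin{equation}\label{EqIdea}
\sfPi_x\sigma=\Brac{\sigma}
+\sum_\nu\sfP_{\sfg_{\cdot x}(\sigma/\nu)}\Brac{\nu}
+(\text{a term with bounded spectrum}).
\end{equation}
As $|\sfg_{yx}(\sigma/\nu)|\lesssim|y-x|^{|\sigma|-|\nu|}$, the $j$-th
Littlewood--Paley block of \emph{each} paraproduct has size $2^{-j|\sigma|}$
near $x$, and there is no cancellation to look for. So the blocks of
$\sfPi_x\sigma$ have that size near $x$, for all $x$, if and only if
$\Brac{\sigma}$ has regularity $|\sigma|$. This equivalence holds for $\sfg$ as
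well and serves in both directions of the theorem. To build $\sfg$, it then
suffices to estimate one Taylor remainder per generator $\tau$. The bounds on
the $\sfg_{yx}(D^k\tau)$ follow because the coefficients of a polynomial are
controlled by its values.

The same two steps apply to modelled distributions. For such a function
$f=\sum f_\tau\tau$, set
\begin{equation}\label{EqBracketsMD}
\Brac{f_\tau}:=f_\tau-\sum_{\mu}\sfP_{f_\mu}\Brac{\mu/\tau},
\end{equation}
where the bracket is extended linearly to $T^+$, with value $0$ on polynomials.

\begin{thm}\label{ThmMD}
Let $\scrT$ satisfy assumptions \textbf{(A)} and \textbf{(B)}, and let
$(\sfg,\sfPi)\in\scrM_\rap(\scrT,\bbR^d)$. Let $\gamma\in\bbR$ be such that
$\gamma-|\tau|\notin\bbN$ for all $\tau\in\mcB$ with $|\tau|<\gamma$. Then
$\Brac{f_\tau}\in\mcC_\rap^{\gamma-|\tau|}$ for all these $\tau$ and all
$f\in\mcD^\gamma_\rap(T,\sfg)$, and the map
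\[
\mcD^\gamma_\rap(T,\sfg)\ni f\longmapsto\big(\Brac{f_\tau}\big)_\tau\in
\prod_{\tau\in\mcB_\bullet,\,|\tau|<\gamma}\mcC_\rap^{\gamma-|\tau|}
\]
is a bijection. All the brackets, and the inverse of this bijection, are
locally Lipschitz, jointly in their argument and the model.
\end{thm}

This is Theorem 5 of \cite{BH2}, where \textbf{(C)} and a further assumption
\textbf{(D)} on the basis of $T$ are also required. The canonical basis of the
Bruned--Hairer--Zambotti structures \cite{BHZ} violates \textbf{(D)}, and
another basis is built for that reason in \cite[Section 4.3]{BH2}. Theorem
\ref{ThmMD} does not need this change of basis.

\smallskip

The following remarks locate the proof in the literature.
\begin{itemize}
\item The setting, the brackets, the jets $h^\tau$ used below and the order of
the inductions come from \cite{BH1,BH2}. Paraproducts were related to the
increments of modelled distributions in \cite{GIP,MP}. The few lines that
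define $\sfPi$ in positive homogeneity adapt the construction of the
reconstruction operator in \cite[Section 6]{GIP}.
\item Proposition \ref{PropCompletion} combines two known devices. One is the
splitting of a Taylor remainder at the scale $|y-x|$, which is classical in
two-microlocal analysis \cite{Jaf} and is also used in \cite{Hai,BH2}. The
other is the three-point argument, as used by Linares, Otto, Tempelmayr and
Tsatsoulis \cite{LOTT}. The doubling of Section \ref{SubsectionLipschitz} is
similar in spirit to an argument of Hairer and Pardoux \cite{HP}.
\item For rough paths, where the operators $D^k$ play no role, other
parametrisations are due to Tapia and Zambotti \cite{TZ} and to Broux and
Zambotti \cite{BZ}. Bailleul and Moench \cite{BM} lift paracontrolled systems
to a universal regularity structure, and Bruned and Moench \cite{BrM} develop
a general paracontrolled ansatz. The only earlier proof of Theorem
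\ref{ThmModels} in full generality that we know of is that of \cite{BH2}.
\end{itemize}

Section \ref{SectionFunctional} introduces the function spaces. Section
\ref{SectionDirect} makes \eqref{EqIdea} precise and deduces the regularity of
all brackets. Section \ref{SectionConverse} constructs the inverse maps and
proves the Lipschitz bounds. Appendix \ref{AppendixRS} recalls the algebraic
definitions. No result of the papers cited above is used in the proofs.

\medskip

\noindent\textbf{Notations.} \emph{We write $\bbN=\{0,1,\dots\}$, and $k,\ell$
denote elements of $\bbN^d$. The constant implicit in $\lesssim$ is independent
of the points $x,y,z$ and of the scale $j$. It depends on the data (model,
brackets, modelled distribution) only through an upper bound on finitely many
of their norms. Which norms are involved does not depend on the data.}

%======================================================================
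\section{Functional setting}\label{SectionFunctional}

Set $|x|_*:=1+|x|$, so that $|x+y|_*\le|x|_*|y|_*$. Fix a smooth radial
partition of unity $(\rho_j)_{j\ge-1}$ on $\bbR^d$, with $\rho_{-1}$ supported
in $\{|\zeta|<4/3\}$, $\rho_0$ supported in $\{3/4<|\zeta|<8/3\}$, and
$\rho_j=\rho_0(2^{-j}\cdot)$ for $j\ge0$. Let $\Delta_j$ be the Fourier
multiplier with symbol $\rho_j$, and set
\[
S_j:=\sum_{i<j-1}\Delta_i,\qquad \sfP_fu:=\sum_{i\ge1}(S_if)(\Delta_iu).
\]
Thus $S_j=0$ for $j\le0$. For $j\ge1$ its symbol is $\rho_{-1}(2^{1-j}\cdot)$,
which equals $1$ on $\{|\zeta|\le\frac382^j\}$ and is supported in
$\{|\zeta|<\frac232^j\}$. In particular, a polynomial $q$ satisfies $S_jq=q$
for $j\ge1$ and $\Delta_jq=0$ for $j\ge0$. Multiplication by $q$ does not
enlarge the spectrum of a distribution, so comparing supports gives
\begin{gather}
S_{j+3}\Delta_j=\Delta_j,\qquad S_j(qu)=S_j(q\,S_{j+1}u),\label{EqSupports}\\
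\sfP_1u=u-S_2u,\qquad
\Delta_j\sfP_fu=\sum_{i\ge1,\,|i-j|\le4}\Delta_j\big(S_if\,\Delta_iu\big).
\label{EqPara}
\end{gather}

For $a\in\bbN$ we use the following norms on functions or distributions $u$,
on two-point functions $F$ vanishing on the diagonal, and on families
$\Lambda=(\Lambda_x)_{x\in\bbR^d}$ of tempered distributions:
\begin{align*}
\|u\|_{L^\infty_a}&:=\sup_x|x|_*^a|u(x)|,&
\|F\|_{\mcC^\alpha_{(2),a}}&:=\sup_{x\neq y}\,
(|x|_*\wedge|y|_*)^a\,\frac{|F(y,x)|}{|y-x|^\alpha}\quad(\alpha>0),\\
\|u\|_{\mcC^\alpha_a}&:=\sup_j2^{j\alpha}\|\Delta_ju\|_{L^\infty_a},&
\|\Lambda\|_{D^\alpha_a}&:=\sup_{x,j}\,|x|_*^a\,2^{j\alpha}\,|S_j\Lambda_x(x)|.
\end{align*}
The subscript `rap' denotes the intersection over all $a$ of the corresponding
spaces, and $L^\infty_\slow$ is the space of functions of polynomial growth.
The next notation takes care of scales and weights together.

\begin{defn}
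Consider functions $u_{j,x}(y)$ indexed by $j\ge-1$ and $x\in\bbR^d$, and the
bound
\[
|u_{j,x}(y)|\lesssim|x|_*^{-a}\,2^{-j\alpha}\,|2^j(y-x)|_*^N .
\]
We write $u_{j,x}=\Orap(\alpha)$ if for every $a\in\bbN$ it holds with some
$N\in\bbN$. We write $u_{j,x}=\Oslow(\alpha)$ if it holds for some
$a\in\mathbb{Z}$ and some $N\in\bbN$.
\end{defn}

Operators always act on the variable $y$, and terms with an index $j<-1$ are
read as $0$.

\begin{lem}\label{LemRules}
\begin{enumerate}
\item[(a)] The product of an $\Oslow(\alpha)$ and an $\Orap(\beta)$ is
$\Orap(\alpha+\beta)$.
\item[(b)] Each class is stable under a fixed shift of the index $j$, and under
the operators $\Delta_j$ and $2^{-j|k|}\partial^kS_j$.
\item[(c)] A sequence $u_j(y)$ independent of $x$ is $\Orap(\alpha)$ if and
only if $\|u_j\|_{L^\infty_a}\lesssim2^{-j\alpha}$ for every $a$. The elements
of $L^\infty_\slow$, $\mcC^\alpha_{(2),0}$ and $\mcC^\alpha_{(2),\rap}$ are
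respectively $\Oslow(0)$, $\Oslow(\alpha)$ and $\Orap(\alpha)$.
\item[(d)] If $f_x=\Oslow(\alpha)$ is independent of $j$ and
$u\in\mcC^\beta_\rap$, then $\Delta_j\sfP_{f_x}u=\Orap(\alpha+\beta)$. In
particular $\sfP_fu\in\mcC_\rap^\beta$ for $f\in L^\infty_\slow$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (a) and the stability under shifts are clear. The operators in (b) are
convolutions with kernels $2^{jd}\varphi(2^j\cdot)$, with $\varphi$ in a finite
set of Schwartz functions, and
\[
\int2^{jd}\big|\varphi(2^j(y-z))\big|\,|2^j(z-x)|_*^N\,dz
\le|2^j(y-x)|_*^N\int|\varphi(z)|\,|z|_*^N\,dz .
\]
For the `only if' part of (c), take $x=y$. The rest of (c) follows from
\[
|y|_*^{\pm a}\le|x|_*^{\pm a}|y-x|_*^a,\qquad
|y-x|_*\le2\,|2^j(y-x)|_*,\qquad |y-x|\le2^{-j}|2^j(y-x)|_* .
\]
Items (a--c) give $S_jf_x\,\Delta_ju=\Orap(\alpha+\beta)$, and (d) follows from
\eqref{EqPara} and (b).
\end{proof}

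%======================================================================
\section{From models to paracontrolled systems}\label{SectionDirect}

This section proves that all brackets have the announced regularity. Only
assumptions \textbf{(A)} and \textbf{(B)} are needed for that purpose.

\subsection{Basic assumptions}

Let $\scrT=\big((T^+,\Delta^+),(T,\Delta)\big)$ be a concrete regularity
structure, with homogeneous bases $\mcB^+$ and $\mcB$. The letter $V$ stands
for either $T$ or $T^+$; in the second case $\Delta$ means $\Delta^+$. For
$v\in V$ we write
\[
v=\sum_\mu v_\mu\,\mu,\qquad\Delta v=\sum_\mu\mu\otimes(v/\mu),
\]
with sums over the basis of $V$. For basis elements $\tau\neq\mu$, the element
$\tau/\mu$ of $T^+$ has homogeneity $|\tau|-|\mu|$ and vanishes unless
$|\mu|<|\tau|$. Moreover $\tau/\tau=\unit_+$, and $v/\unit_+=v$ in $T^+$. A
character $\chi$ of $T^+$ acts on $V$ by
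$\widehat\chi:=(\Id\otimes\chi)\Delta$. This definition and coassociativity
give
\begin{equation}\label{EqAction}
(\widehat\chi v)_\mu=\chi(v/\mu),\qquad
\widehat{\chi_1*\chi_2}=\widehat\chi_1\,\widehat\chi_2,\qquad
(\widehat\chi v)/\mu=\widehat\chi(v/\mu).
\end{equation}

\medskip

\noindent\textbf{Assumption (A).} \emph{The basis $\mcB^+$ is the free
commutative monoid over a finite set $\mcB_\circ^+$ of elements of positive
homogeneity and over symbols $X_1,\dots,X_d$, with $|X_i|=1$ and
$\Delta^+X_i=X_i\otimes\unit_+ +\unit_+\otimes X_i$. The basis $\mcB$ consists
of distinct symbols $\uX^k\sigma$, for $k\in\bbN^d$ and $\sigma$ in a subset
$\mcB_\bullet$ of $\mcB$, with $|\uX^k\sigma|=|k|+|\sigma|$ and
\begin{equation}\label{EqModule}
\Delta(\uX^k\sigma)=\sum_{\ell\le k}\binom k\ell
\big(\uX^\ell\otimes X^{k-\ell}\big)\Delta\sigma .
\end{equation}
At most one element of $\mcB_\bullet$ has homogeneity $0$. If present, it is
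denoted by $\unit$ and satisfies $\Delta\unit=\unit\otimes\unit_+$.}

\medskip

Here $\uX^0\sigma=\sigma$ and $\uX^\ell(\uX^k\sigma):=\uX^{k+\ell}\sigma$. The
elements of $\mcB_X^+:=\{X^k\}$ and $\mcB_{\uX}:=\{\uX^k\unit\}$ are called
\emph{polynomial}; their span is stable under every $\widehat\chi$. Let $J$ be
the ideal of $T^+$ spanned by $\mcB^+\setminus\mcB_X^+$.

\medskip

\noindent\textbf{Assumption (B).} \emph{In each of the two bases, if $\mu$ is
polynomial and $\tau$ is not, then $\tau/\mu\in J$.}

\medskip

These are items (2) and (3) of assumption (B) in \cite{BH2}; we do not use its
item (1). Let $p:T^+\to\bbR[X]$ be the projection with kernel $J$. It is
multiplicative, and \textbf{(B)} gives
\begin{equation}\label{EqProjection}
(p\otimes p)\Delta^+=\Delta^+p .
\end{equation}
Being a morphism of bialgebras, $p$ commutes with the antipodes. So $J$ is
stable under the antipode.

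Given characters $(\sfg_x)_{x\in\bbR^d}$ of $T^+$ and a linear map
$\sfPi:V\to\mathcal S'(\bbR^d)$, set
\[
\sfg_{yx}:=\sfg_y*\sfg_x^{-1},\qquad\sfPi_x:=\sfPi\,\hg_x^{\,-1},
\qquad\text{so that}\qquad\sfPi_x=\sfPi_y\,\hg_{yx}.
\]
When $V=T^+$, we always take for $\sfPi v$ the function
$\sfg(v):y\mapsto\sfg_y(v)$. Then $(\sfPi_xv)(y)=\sfg_{yx}(v)$.

\begin{defn}\label{DefModel}
A family of characters is a \emph{$\sfg$-map} if $\sfg_x(X^k)=x^k$ and if, for
all $\tau\in\mcB^+_\circ$,
\begin{equation}\label{EqGmap}
\sfg(\tau)\in L^\infty_\rap,\qquad\sfg_{yx}(\tau)\in\mcC^{|\tau|}_{(2),\rap}.
\end{equation}
A \emph{model} is a pair formed by a $\sfg$-map and a linear map
$\sfPi:T\to\mathcal S'(\bbR^d)$ such that
\begin{equation}\label{EqPiPoly}
\sfPi\unit=1,\qquad\sfPi(\uX^k\sigma)(y)=y^k\,(\sfPi\sigma)(y)
\quad(\sigma\in\mcB_\bullet),
\end{equation}
and such that, with $\beta_0$ the lowest homogeneity in $T$,
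\begin{equation}\label{EqPiBounds}
\sfPi\sigma\in\mcC_\rap^{\beta_0},\qquad(\sfPi_x\sigma)_x\in D_\rap^{|\sigma|}
\quad(\sigma\in\mcB_\bullet\setminus\{\unit\}).
\end{equation}
The set of models is denoted by $\scrM_\rap(\scrT,\bbR^d)$.
\end{defn}

By multiplicativity, a $\sfg$-map satisfies \eqref{EqGmap} for all homogeneous
$\tau\in J$, and
\begin{equation}\label{EqGslow}
|\sfg_x(\tau)|\lesssim|x|_*^{|\tau|},\qquad
|\sfg_{yx}(\tau)|\lesssim|y-x|^{|\tau|}
\end{equation}
for all homogeneous $\tau\in T^+$. The functions $\sfg(\tau)$ are continuous,
since $\sfg_y=\sfg_{yx}*\sfg_x$. Composing with the antipode shows that
$x\mapsto\sfg_x^{-1}(\tau)$ is continuous, belongs to $L^\infty_\slow$, and
belongs to $L^\infty_\rap$ if $\tau\in J$.

Let $V_{<\gamma}$ be the span of the basis elements of homogeneity less than
$\gamma$. For $h:\bbR^d\to V_{<\gamma}$, set
\[
Rh(y,x):=h(y)-\hg_{yx}h(x).
\]

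\begin{defn}
We say that $h:\bbR^d\to V_{<\gamma}$ is \emph{rapid at $\mu$} if
$h_\mu\in L^\infty_\rap$ and $(Rh)_\mu\in\mcC^{\gamma-|\mu|}_{(2),\rap}$. The
space $\mcD^\gamma_\rap(V,\sfg)$ of \emph{modelled distributions} consists of
the functions that are rapid at every basis element of $V_{<\gamma}$. We call
$h$ a \emph{$\gamma$-jet} if $h_\mu\in L^\infty_\rap$ for polynomial $\mu$
and, for non-polynomial $\mu$,
\begin{equation}\label{EqJet}
|h_\mu(x)|\lesssim|x|_*^{\gamma-|\mu|},\qquad
|(Rh)_\mu(y,x)|\lesssim|y-x|^{\gamma-|\mu|}.
\end{equation}
\end{defn}

The quantities in \eqref{EqJet} depend only on the non-polynomial coefficients
of $h$, and the bounds make these coefficients continuous. Modelled
distributions are jets. For a non-polynomial basis element $\tau$, set
\begin{equation}\label{EqHtau}
h^\tau(x):=\hg_x\tau-\tau,\qquad\text{so that}\qquad
Rh^\tau(y,x)=\hg_{yx}\tau-\tau .
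\end{equation}
The coefficients of these two functions are the $\sfg_x(\tau/\mu)$ and the
$\sfg_{yx}(\tau/\mu)$, for $|\mu|<|\tau|$. So $h^\tau$ is a $|\tau|$-jet, by
\eqref{EqGslow} and \textbf{(B)}.

\subsection{Regularity of the brackets}

Set $\Brac{\mu}:=0$ for polynomial $\mu$, and
$\bfP h:=\sum_\mu\sfP_{h_\mu}\Brac{\mu}$ for a $V$-valued function $h$. Both
formulas in \eqref{EqBrackets} now read
\begin{equation}\label{EqBracketShort}
\sfPi\tau=\bfP h^\tau+\Brac{\tau}\qquad(\tau\text{ non-polynomial}).
\end{equation}
Here is the precise form of \eqref{EqIdea}.

\begin{lem}\label{LemKey}
Let $\sfg$ be a $\sfg$-map, and let $\sfPi$ be defined on $V_{<\gamma}$ and
send polynomial elements to polynomial functions. Assume that
$\Brac{\mu}\in\mcC_\rap^{|\mu|}$ whenever $|\mu|<\gamma$. Then every
$\gamma$-jet $h$ satisfies
\begin{equation}\label{EqKey}
\Delta_j\big(\bfP h-\sfPi_xh(x)\big)=\Orap(\gamma).
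\end{equation}
In particular, if $\tau$ is non-polynomial and $|\tau|=\gamma$, then, whatever
the value of $\sfPi\tau$,
\begin{equation}\label{EqKeyTau}
\Delta_j\sfPi_x\tau=\Delta_j\Brac{\tau}+\Orap(|\tau|).
\end{equation}
\end{lem}

\begin{proof}
Define a linear map $L$ by $L\mu:=\sfPi\mu$ for polynomial $\mu$ and
$L\mu:=S_2\Brac{\mu}$ otherwise. Since $\sfP_1=\Id-S_2$, identity
\eqref{EqBracketShort} and linearity give
\[
\sfPi v=\bfP(y\mapsto\hg_yv)+Lv\qquad(v\in V_{<\gamma}).
\]
Apply this to $v(x):=\hg_x^{\,-1}h(x)$, for which $\hg_yv(x)=h(y)-Rh(y,x)$. We
obtain
\[
\bfP h-\sfPi_xh(x)=\sum_\mu\sfP_{(Rh)_\mu(\cdot,x)}\Brac{\mu}
-\sum_\mu v_\mu(x)\,L\mu .
\]
The blocks of the first sum are $\Orap(\gamma)$, by \eqref{EqJet} and Lemma
\ref{LemRules}(d). In the second sum, both
$v_\mu(x)=\sum_\sigma h_\sigma(x)\,\sfg_x^{-1}(\sigma/\mu)$ and $L\mu$ have
polynomial growth. One of them decreases rapidly: $v_\mu$ if $\mu$ is
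polynomial, by \textbf{(B)}, and $L\mu$ otherwise. The blocks of the second sum
are therefore $\Orap(0)$. They vanish for $j\ge2$, so they are also
$\Orap(\gamma)$. This proves \eqref{EqKey}.

Finally $\sfPi_xh^\tau(x)=\sfPi\tau-\sfPi_x\tau$, hence
$\bfP h^\tau-\sfPi_xh^\tau(x)=\sfPi_x\tau-\Brac{\tau}$. This gives
\eqref{EqKeyTau}.
\end{proof}

Consider, for a non-polynomial basis element $\tau$, the property
\[
(\mathrm H_\tau)\qquad\qquad S_j\sfPi_x\tau=\Orap(|\tau|).\qquad\qquad
\]
As $\Delta_j=S_{j+2}-S_{j+1}$, estimate \eqref{EqKeyTau} and an induction on
the homogeneity show that
\begin{equation}\label{EqHimplies}
(\mathrm H_\tau)\text{ for all }|\tau|<\gamma
\quad\Longrightarrow\quad
\Brac{\tau}\in\mcC_\rap^{|\tau|}\text{ for all }|\tau|<\gamma .
\end{equation}
The next lemma relates $(\mathrm H_\tau)$ to the definition of a model.

\begin{lem}\label{LemRecentre}
Let $\sfg$ be a $\sfg$-map and let $\tau\in\mcB$ be non-polynomial. Let $\sfPi$
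be defined on $T_{<|\tau|}\oplus\bbR\tau$ and satisfy \eqref{EqPiPoly} there.
Assume $(\mathrm H_\mu)$ for all non-polynomial $\mu$ with $|\mu|<|\tau|$. Then
\begin{equation}\label{EqRecentre}
(S_j\sfPi_x\tau)(y)=(S_j\sfPi_y\tau)(y)+\Orap(|\tau|),
\end{equation}
so $(\mathrm H_\tau)$ is equivalent to $(\sfPi_x\tau)_x\in D_\rap^{|\tau|}$.
Moreover $(\mathrm H_\tau)$ holds if $\tau\notin\mcB_\bullet$.
\end{lem}

\begin{proof}
By \eqref{EqModule} and \eqref{EqPiPoly} we have
$\sfPi_x(\uX^k\sigma)=(\cdot-x)^k\,\sfPi_x\sigma$. Since
$\sfPi_x=\sfPi_y\hg_{yx}$, the error in \eqref{EqRecentre} is
\[
\sum_{|\mu|<|\tau|}\sfg_{yx}(\tau/\mu)\,(S_j\sfPi_y\mu)(y).
\]
A non-polynomial $\mu$ contributes $\Oslow(|\tau|-|\mu|)\,\Orap(|\mu|)$. For
$\mu=\uX^k\unit$ the second factor vanishes unless $k=0$. In that case it is
$0$ or $1$, and $\sfg_{yx}(\tau/\unit)=\Orap(|\tau|)$ by \textbf{(B)}. This
proves \eqref{EqRecentre}, and the equivalence follows from Lemma
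\ref{LemRules}(c). If $\tau=\uX^k\sigma$ with $k\neq0$, then
\eqref{EqSupports} and $(\mathrm H_\sigma)$ give
\[
S_j\sfPi_x\tau=S_j\big((\cdot-x)^k\,S_{j+1}\sfPi_x\sigma\big)
=\Orap(|k|+|\sigma|).\qedhere
\]
\end{proof}

\begin{prop}\label{PropDirect}
Let $\sfg$ be a $\sfg$-map.
\begin{enumerate}
\item[(a)] For all $\tau\in\mcB^+\setminus\mcB_X^+$ we have
$\Brac{\tau}\in\mcC_\rap^{|\tau|}$.
\item[(b)] If $(\sfg,\sfPi)$ is a model, then $(\mathrm H_\tau)$ holds and
$\Brac{\tau}\in\mcC_\rap^{|\tau|}$, for all $\tau\in\mcB\setminus\mcB_{\uX}$.
\item[(c)] If $f\in\mcD^\gamma_\rap(T,\sfg)$, then
$\Brac{f_\tau}\in\mcC_\rap^{\gamma-|\tau|}$ for all $\tau\in\mcB$ with
$|\tau|<\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Here $\sfPi_x\tau=\sfg_{\cdot x}(\tau)$ is itself $\Orap(|\tau|)$. So
$(\mathrm H_\tau)$ holds and \eqref{EqHimplies} applies.

(b) Lemma \ref{LemRecentre} and \eqref{EqPiBounds} give $(\mathrm H_\tau)$ by
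induction on $|\tau|$, and \eqref{EqHimplies} applies again.

(c) By \eqref{EqAction} we have $R(f/\tau)=(Rf)/\tau$, so $f/\tau$ belongs to
$\mcD_\rap^{\gamma-|\tau|}(T^+,\sfg)$. Definition \eqref{EqBracketsMD} reads
$\Brac{f_\tau}=f_\tau-\bfP(f/\tau)$. Hence, for every $x$,
\[
\Brac{f_\tau}=(Rf)_\tau(\cdot,x)
-\Big(\bfP(f/\tau)-\sfg_{\cdot x}\big(f(x)/\tau\big)\Big).
\]
The blocks of the first term are $\Orap(\gamma-|\tau|)$ by Lemma
\ref{LemRules}. So are those of the second, by (a) and \eqref{EqKey} with
$V=T^+$.
\end{proof}

%======================================================================
\section{From paracontrolled systems back to models and modelled distributions}
\label{SectionConverse}

We first show that a jet with values in $T^+$ is determined by its
non-polynomial part and one free H\"older function. Repeated use of this fact
builds the $\sfg$-maps in Section \ref{SubsectionModels} and the modelled
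distributions in Section \ref{SubsectionMD}. Assumptions \textbf{(A)} and
\textbf{(B)} remain in force.

\subsection{The polynomial part of a jet}

\begin{prop}\label{PropCompletion}
Let $\sfg$ be a $\sfg$-map and $\gamma\in(0,\infty)\setminus\bbN$. Let $h$ be a
$\gamma$-jet with values in $J$, and let $\xi\in\mcC^\gamma_\rap$. There is a
unique function
\[
H=h+\sum_{|k|<\gamma}c_k\,X^k
\]
that is rapid at every $X^k$, $|k|<\gamma$, and satisfies $c_0=\bfP h+\xi$.
\end{prop}

\begin{proof}
By Proposition \ref{PropDirect}(a) and Lemma \ref{LemRules}(d), the function
$u:=\bfP h+\xi$ belongs to $\mcC_\rap^\alpha$ for some $\alpha>0$. It is thus
continuous and rapidly decreasing. Set
\[
U_x(y):=u(y)-\sfg_{yx}\big(h(x)\big),\qquad
E(y,x):=u(y)-\sfg_{yx}\big(H(x)\big)
=U_x(y)-\sum_{|k|<\gamma}c_k(x)(y-x)^k .
\]
If $c_0=u$, then $E=(RH)_{\unit_+}$ by \eqref{EqAction}. The bound
$|E(y,x)|\lesssim|y-x|^\gamma$ leaves at most one choice for the $c_k(x)$,
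which proves uniqueness.

Lemma \ref{LemKey} gives $\Delta_jU_x=\Orap(\gamma)$. By \eqref{EqSupports} and
Lemma \ref{LemRules}(b), for every $k$,
\begin{equation}\label{EqBlocks}
\partial^k\Delta_jU_x=\Orap(\gamma-|k|).
\end{equation}
We can therefore define functions $c_k\in L^\infty_\rap$ by
\[
c_k(x):=\frac1{k!}\sum_{j\ge-1}(\partial^k\Delta_jU_x)(x)\qquad(|k|<\gamma).
\]
As $U_x$ is continuous with polynomial growth, it is the pointwise sum of its
blocks. In particular $c_0(x)=U_x(x)=u(x)$. It remains to bound the
$(RH)_{X^k}$. Fix $a\in\bbN$ and $x\ne y$, and write
\[
r:=|y-x|,\qquad m:=|x|_*\wedge|y|_* .
\]
In the rest of the proof, $\mu$ ranges over the non-polynomial basis elements
of $T^+_{<\gamma}$.

\smallskip

\emph{Step 1: $|E(y,x)|\lesssim m^{-a}r^\gamma$.} If $r>1$, each term of $E$
satisfies this bound. This is clear for $u(y)$ and $c_k(x)(y-x)^k$. For the
other terms, $|x|_*\le2mr$ gives
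\[
|h_\mu(x)\,\sfg_{yx}(\mu)|\lesssim(mr)^{\gamma-|\mu|}\,m^{-a-\gamma}r^{|\mu|}
\le m^{-a}r^\gamma .
\]
Let now $r\le1$, and write $E(y,x)=\sum_jE_j$, with
\[
E_j:=\Delta_jU_x(y)-\sum_{|k|<\gamma}
(\partial^k\Delta_jU_x)(x)\,\frac{(y-x)^k}{k!}.
\]
If $2^jr\le1$, Taylor's formula and \eqref{EqBlocks} give
$|E_j|\lesssim m^{-a}r^\gamma(2^jr)^{\lceil\gamma\rceil-\gamma}$. If $2^jr>1$,
then $j\ge1$ and $\Delta_j$ annihilates polynomials. The identity
$U_x=U_y+\sfg_{\cdot y}(Rh(y,x))$ then yields
\[
\Delta_jU_x(y)=\Delta_jU_y(y)
+\sum_\mu(Rh)_\mu(y,x)\,\big(\Delta_j\sfg_{\cdot y}(\mu)\big)(y).
\]
The last factor is $\lesssim m^{-a}2^{-j|\mu|}$, by Lemma \ref{LemRules}. With
\eqref{EqJet} and \eqref{EqBlocks} we get in this case
\[
|E_j|\lesssim m^{-a}r^\gamma
\Big(\sum_\mu(2^jr)^{-|\mu|}+\sum_{|k|<\gamma}(2^jr)^{|k|-\gamma}\Big).
\]
The exponent of $2^jr$ is positive in the first case, because
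$\gamma\notin\bbN$, and all exponents are negative in the second. Summing the
geometric series ends Step 1.

\smallskip

\emph{Step 2: the other coefficients.} For any third point $z$ we have
$E(z,x)-E(z,y)=\sfg_{zy}(RH(y,x))$. Since $(RH)_\mu=(Rh)_\mu$, this reads
\[
\sum_{|k|<\gamma}(RH)_{X^k}(y,x)\,(z-y)^k
=E(z,x)-E(z,y)-\sum_\mu(Rh)_\mu(y,x)\,\sfg_{zy}(\mu).
\]
Choose signs $\epsilon_i$ with $\epsilon_iy_i\ge0$, and take $z=y+r\theta$ with
$\theta$ in the cube $\{0\le\epsilon_i\theta_i\le1\text{ for all }i\}$. Then
$|z|_*\ge|y|_*$ and $|z-x|+|z-y|\lesssim r$. By Step 1 and \eqref{EqJet}, the
right hand side is $\lesssim m^{-a}r^\gamma$. The left hand side is a
polynomial in $\theta$ of degree less than $\gamma$. On each of the $2^d$
possible cubes, the coefficients of such a polynomial are fixed linear
combinations of finitely many of its values. Hence
$r^{|k|}\,|(RH)_{X^k}(y,x)|\lesssim m^{-a}r^\gamma$, as required.
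\end{proof}

\subsection{From brackets to models}\label{SubsectionModels}

Define $D^k:T^+\to T^+$ by $D^kv:=k!\,(v/X^k)$, that is,
\[
(p\otimes\Id)\Delta^+v=\sum_k\frac{X^k}{k!}\otimes D^kv .
\]
This map is multiplicative, so the $D^k$ obey the Leibniz rule. Applying
$p\otimes\Id\otimes\Id$ and $p\otimes p\otimes\Id$ to the coassociativity
identity, and using \eqref{EqProjection} in the second case, we find
\begin{equation}\label{EqD}
\Delta^+D^k=(D^k\otimes\Id)\Delta^+,\qquad D^\ell D^k=D^{k+\ell}.
\end{equation}
Note that $D^0=\Id$. If $\tau$ is non-polynomial then $D^k\tau\in J$ by
\textbf{(B)}, so $D^k\tau=0$ for $|k|\ge|\tau|$.

\medskip

\noindent\textbf{Assumption (C).} \emph{There is a subset
$\mcG_\circ^+=\{\tau_1,\dots,\tau_n\}$ of $\mcB^+_\circ$ with the following
properties, where $T^+_{(i)}$ denotes the algebra generated by $X_1,\dots,X_d$
and the $D^k\tau_l$ with $l\le i$.
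\begin{enumerate}
\item The map $(i,k)\mapsto D^k\tau_i$ is a bijection from
$\{(i,k):|k|<|\tau_i|\}$ onto $\mcB_\circ^+$.
\item If $\mu\ne\tau_i$ is non-polynomial and $\tau_i/\mu\ne0$, then $\mu$ and
$\tau_i/\mu$ belong to $T^+_{(i-1)}$.
\item No $|\tau_i|$ is an integer.
\end{enumerate}}

\medskip

This follows from assumption (C) of \cite{BH2}. Item (2) is stated there with a
preorder, and it suffices to list $\mcG_\circ^+$ so that strictly smaller
elements come first. Item (3) is imposed there on a larger set of elements.
Item (1) spells out the disjoint union of \cite{BH2}. The $D^k\tau_i$ must
indeed be read as distinct: a coincidence $D^k\tau_1=D^\ell\tau_1$ would impose
the constraint $\partial^k\sfg(\tau_1)=\partial^\ell\sfg(\tau_1)$ on the free
parameter $\Brac{\tau_1}=\sfg(\tau_1)$.

\begin{prop}\label{PropG}
Assume \textbf{(A--C)}. For every family
$\big(\xi_\tau\in\mcC_\rap^{|\tau|}\big)_{\tau\in\mcG_\circ^+}$ there is a
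unique $\sfg$-map such that $\Brac{\tau}=\xi_\tau$ for all
$\tau\in\mcG_\circ^+$.
\end{prop}

\begin{proof}
Each $T^+_{(i)}$ is stable under the $D^k$, by the Leibniz rule and
\eqref{EqD}. For $l\le i$, the element $\Delta^+\tau_l$ belongs to
$T^+_{(i)}\otimes T^+_{(i)}$ by \textbf{(C)}, hence so does
$\Delta^+D^k\tau_l$ by \eqref{EqD}. Thus $T^+_{(i)}$ is a Hopf subalgebra
spanned by a submonoid of $\mcB^+$, and everything proved so far for $T^+$
applies to it.

On $T^+_{(0)}=\bbR[X]$ the map $\sfg$ is prescribed. Suppose it is known on
$T^+_{(i-1)}$, and set $\tau:=\tau_i$. By item (1) of \textbf{(C)}, extending
the characters $\sfg_x$ to $T^+_{(i)}$ amounts to choosing freely the functions
$c_k:=\sfg(D^k\tau)/k!$, for $|k|<|\tau|$. For any such choice,
\eqref{EqHtau} gives
\[
h^\tau=h+\sum_{|k|<|\tau|}c_kX^k,\qquad
(Rh^\tau)_{X^k}(y,x)=\frac{\sfg_{yx}(D^k\tau)}{k!},
\]
where $h$ takes values in $J$. For non-polynomial $\mu\ne\tau$ we have
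$h_\mu=\sfg(\tau/\mu)$ and $(Rh)_\mu(y,x)=\sfg_{yx}(\tau/\mu)$. By item (2) of
\textbf{(C)} and \eqref{EqGslow}, the function $h$ does not depend on the
choice made and is a $|\tau|$-jet with values in $T^+_{(i-1)}$.

The extension satisfies \eqref{EqGmap} for the new generators exactly when
$h^\tau$ is rapid at every $X^k$. It satisfies $\Brac{\tau}=\xi_\tau$ exactly
when $c_0=\bfP h+\xi_\tau$. Proposition \ref{PropCompletion}, applied in
$T^+_{(i-1)}$ with $\gamma=|\tau|$, shows that one and only one choice meets
both conditions.
\end{proof}

\begin{prop}\label{PropPi}
Let $\sfg$ be a $\sfg$-map. For every family
$\big(\xi_\tau\in\mcC_\rap^{|\tau|}\big)_{\tau\in\mcB_\bullet,\,|\tau|<0}$
there is a unique model $(\sfg,\sfPi)$ such that $\Brac{\tau}=\xi_\tau$ for
these $\tau$.
\end{prop}

\begin{proof}
On polynomial elements $\sfPi$ is prescribed. We define $\sfPi\tau$ for the
other $\tau\in\mcB$ by induction on $|\tau|$, in such a way that
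$(\mathrm H_\tau)$ holds. This property is necessary, by Proposition
\ref{PropDirect}(b). At each step the lower brackets are regular by
\eqref{EqHimplies}, so Lemmas \ref{LemKey} and \ref{LemRecentre} apply.

\smallskip

$\bullet$ If $\tau\notin\mcB_\bullet$, then $\sfPi\tau$ is imposed by
\eqref{EqPiPoly}, and $(\mathrm H_\tau)$ holds by Lemma \ref{LemRecentre}.

\smallskip

$\bullet$ If $\tau\in\mcB_\bullet$ and $|\tau|<0$, we have to set
$\sfPi\tau:=\bfP h^\tau+\xi_\tau$. Then \eqref{EqKeyTau} gives
$|(\Delta_i\sfPi_x\tau)(x)|\lesssim|x|_*^{-a}2^{-i|\tau|}$ for every $a$.
Summing over $i<j-1$ shows that $(\sfPi_x\tau)_x\in D_\rap^{|\tau|}$, which is
equivalent to $(\mathrm H_\tau)$.

\smallskip

$\bullet$ If $\tau\in\mcB_\bullet$ and $|\tau|>0$, let $U_x$ be the value of
$\sfPi_x\tau$ for the provisional choice $\sfPi\tau=\bfP h^\tau$. By
\eqref{EqKeyTau} we have $\Delta_jU_x=\Orap(|\tau|)$. So
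$\lambda(y):=\sum_i\Delta_iU_y(y)$ is a continuous function, and
\[
\lambda(y)-S_{j+1}U_y(y)=\sum_{i\ge j}\Delta_iU_y(y)=\Orap(|\tau|).
\]
With \eqref{EqRecentre} this gives $S_{j+1}U_x-\lambda=\Orap(|\tau|)$. Applying
$S_j$ and using $S_jS_{j+1}=S_j$, we get $S_j(U_x-\lambda)=\Orap(|\tau|)$. This
is $(\mathrm H_\tau)$ for the final choice
$\sfPi\tau:=\bfP h^\tau-\lambda$. The difference $w$ of two choices satisfying
$(\mathrm H_\tau)$ obeys $|S_jw|\lesssim2^{-j|\tau|}$, so $w=0$.

\smallskip

All brackets are now regular, by \eqref{EqHimplies}. Hence
$\sfPi\tau\in\mcC_\rap^{\beta_0}$ for non-polynomial $\tau$, by
\eqref{EqBracketShort} and Lemma \ref{LemRules}(d), and \eqref{EqPiBounds}
holds.
\end{proof}

Propositions \ref{PropDirect}, \ref{PropG} and \ref{PropPi} prove Theorem
\ref{ThmModels}, apart from the Lipschitz bounds, which are given in Section
\ref{SubsectionLipschitz}.

\subsection{From brackets to modelled distributions}\label{SubsectionMD}

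\begin{prop}\label{PropMD}
Let $\sfg$ be a $\sfg$-map and let $\gamma$ be as in Theorem \ref{ThmMD}. For
every family
$\big(\xi_\tau\in\mcC_\rap^{\gamma-|\tau|}\big)_{\tau\in\mcB_\bullet,\,|\tau|<\gamma}$
there is a unique $f\in\mcD^\gamma_\rap(T,\sfg)$ such that
$\Brac{f_\tau}=\xi_\tau$ for these $\tau$.
\end{prop}

\begin{proof}
List the elements of $\mcB_\bullet\cap T_{<\gamma}$ as
$\sigma_1,\dots,\sigma_s$, by non-increasing homogeneity. Let $\pi_i$ be the
coordinate projection of $T_{<\gamma}$ on the span of the $\uX^k\sigma_l$ with
$l\le i$. By \eqref{EqModule}, the left factors of $\Delta(\uX^k\sigma_l)$ are
of the form $\uX^\ell\sigma_{l'}$ with $l'\ge l$. So $\pi_iRf$ depends only on
$\pi_if$, and
\[
v/\sigma_i=\sum_kv_{\uX^k\sigma_i}X^k+(\pi_{i-1}v)/\sigma_i
\qquad(v\in T_{<\gamma}).
\]
The condition
\[
(\ast_i)\qquad f\text{ is rapid at every }\uX^k\sigma_i\in T_{<\gamma},
\quad\text{and}\quad f_{\sigma_i}=\bfP(f/\sigma_i)+\xi_{\sigma_i}
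\]
thus involves only $\pi_if$. We have to solve $(\ast_1),\dots,(\ast_s)$.

Suppose that $\pi_{i-1}f$ is known and satisfies the first $i-1$ conditions.
Set $\tau:=\sigma_i$ and $H:=f/\tau$, a function with values in
$T^+_{<\gamma-|\tau|}$. We have $H_{\unit_+}=f_\tau$ and, by \eqref{EqAction},
\[
H=\sum_kf_{\uX^k\tau}X^k+(\pi_{i-1}f)/\tau,\qquad
RH=\sum_k(Rf)_{\uX^k\tau}X^k+(\pi_{i-1}Rf)/\tau .
\]
The last terms of these two formulas are known. Their coefficients on any
$\nu\in\mcB^+$ belong to $L^\infty_\rap$ and
$\mcC_{(2),\rap}^{\gamma-|\tau|-|\nu|}$ respectively. So the non-polynomial
part $h$ of $H$ is a known $(\gamma-|\tau|)$-jet, and choosing the
$f_{\uX^k\tau}$ amounts to choosing the polynomial part of $H$. Moreover
$(\ast_i)$ holds exactly when $H$ is rapid at every $X^k$ and
$H_{\unit_+}=\bfP h+\xi_\tau$. By Proposition \ref{PropCompletion}, there is
exactly one such choice.
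\end{proof}

\subsection{Lipschitz continuity}\label{SubsectionLipschitz}

For a model $\sfM$ and $a\in\bbN$, let $\|\sfM\|_a$ be the sum of the norms,
with weight $a$, of the quantities in \eqref{EqGmap} and of those in
\eqref{EqPiBounds} with $|\sigma|\le a$. Let $d_a(\sfM,\sfM')$ be the same sum
for the differences of these quantities. When $\mcB_\bullet$ is finite and $a$
is large, this is equivalent to the metric of \cite{BH2}; otherwise the
restriction on $|\sigma|$ keeps the sum finite. We use the same notations for
families of brackets, and for pairs $(\sfM,f)$, for which the quantities
$f_\mu$ and $(Rf)_\mu$ are added.

A map $\Phi$ between such spaces is \emph{locally Lipschitz} if for every $a$
there is $b$ such that, for every $K$,
\begin{equation}\label{EqLipschitz}
d_a\big(\Phi(Z),\Phi(Z')\big)\le C_{a,K}\,d_b(Z,Z')
\qquad\text{whenever }\|Z\|_b,\|Z'\|_b\le K .
\end{equation}
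One cannot require $b=a$ in Theorem \ref{ThmModels}, since
$\Brac{\uX_i\sigma}(y)=y_i\,S_2\Brac{\sigma}(y)$ for a non-polynomial $\sigma$
of lowest homogeneity.

\begin{proof}[End of the proof of Theorems \ref{ThmModels} and \ref{ThmMD}]
Let $\Phi$ be one of the maps of Propositions \ref{PropDirect}, \ref{PropG},
\ref{PropPi} and \ref{PropMD}. Each of our estimates rests on finitely many
earlier ones. So for every $a$ we have found $b$ and a nondecreasing function
$C$ such that
\begin{equation}\label{EqBounded}
\|\Phi(Z)\|_a\le C\big(\|Z\|_b\big).
\end{equation}
For $\varepsilon>0$, equip the algebra $\bbR^2$, with its componentwise
product, with the norm
\[
|(s,t)|_\varepsilon:=\max(|s|,|t|)+\varepsilon^{-1}|s-t| .
\]
This norm is submultiplicative, because
$|ss'-tt'|\le|s||s'-t'|+|s-t||t'|$, and the diagonal embedding of $\bbR$ is
isometric. A pair $(Z,Z')$ of data is a single datum with values in this
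algebra, and all our formulas act on it componentwise.

These formulas involve only products, real linear combinations, series and
integrals against real kernels. Indeed, inverse characters are given by the
antipode, and Taylor's remainder can be taken in integral form. The estimates
were deduced from the formulas by the triangle inequality and
submultiplicativity alone. Hence \eqref{EqBounded} holds for pairs, with the
norm $|\cdot|_\varepsilon$ and with $b$ and $C$ independent of $\varepsilon$.

Let $\|Z\|_b,\|Z'\|_b\le K$ and take any $\varepsilon>d_b(Z,Z')$. The pair
$(Z,Z')$ has norm at most $2K+1$, so its image has norm at most $C(2K+1)$. In
particular $d_a(\Phi(Z),\Phi(Z'))\le\varepsilon\,C(2K+1)$. Letting
$\varepsilon$ decrease to $d_b(Z,Z')$ gives \eqref{EqLipschitz}.
\end{proof}

%======================================================================
\appendix
\section{Concrete regularity structures}\label{AppendixRS}

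Following \cite{BH1,BH2}, a \emph{concrete regularity structure} consists of
two graded vector spaces
\[
T^+=\bigoplus_{\alpha\in A^+}T^+_\alpha,\qquad T=\bigoplus_{\beta\in A}T_\beta,
\]
with finite dimensional homogeneous components, subject to the following
conditions.
\begin{itemize}
\item The sets $A^+\subset[0,\infty)$ and $A\subset\bbR$ are bounded below and
have no accumulation point.
\item The space $T^+$ is a graded algebra with unit $\unit_+$, and
$T_0^+=\bbR\unit_+$. It carries a coassociative morphism of unital algebras
$\Delta^+:T^+\to T^+\otimes T^+$ such that, for $\alpha>0$ and
$\tau\in T^+_\alpha$,
\[
\Delta^+\tau-\tau\otimes\unit_+-\unit_+\otimes\tau\in
\bigoplus_{0<\beta<\alpha}T^+_\beta\otimes T^+_{\alpha-\beta}.
\]
\item There is a linear map $\Delta:T\to T\otimes T^+$ such that
$(\Delta\otimes\Id)\Delta=(\Id\otimes\Delta^+)\Delta$ and, for
$\tau\in T_\alpha$,
\[
\Delta\tau-\tau\otimes\unit_+\in
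\bigoplus_{\beta<\alpha}T_\beta\otimes T^+_{\alpha-\beta}.
\]
\end{itemize}
An element $\tau$ of $T_\alpha$ or $T^+_\alpha$ has \emph{homogeneity}
$|\tau|=\alpha$. As a connected graded bialgebra, $T^+$ has an antipode
$\mathcal A$. Its \emph{characters}, the morphisms of unital algebras
$T^+\to\bbR$, form a group for the product
$\chi_1*\chi_2:=(\chi_1\otimes\chi_2)\Delta^+$, and
$\chi^{-1}=\chi\circ\mathcal A$.

%======================================================================
\end{document}
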